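\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\gfk}{\mathfrak g}
\newcommand{\gn}{\mathfrak n}
\newcommand{\s}{\sigma}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\laurent}[2]{#1(\!(#2)\!)}

\begin{document}

\title[Ramification numbers and the characteristic]
{Which ramification numbers determine the characteristic of a
$p$-adic Lie extension}
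\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L/K$ be a totally ramified extension of a local field with perfect
residue field, whose Galois group $G$ is a $p$-adic Lie group of dimension
$d\ge1$. For $G\simeq\ZZ_p^d$, Hsia and Li showed that $K$ has characteristic
$0$ exactly when the ramification numbers of all elements of $G$ obey a
certain recursion. For arbitrary $G$, we determine all sets of elements on
which it is enough to test the recursion: they are the sets which meet, up to
powers, every closed normal subgroup of dimension at least $2$. In particular
a basis of $\ZZ_p^d$ is enough if and only if $d\le2$, which answers a
question of Hsia and Li. We also answer in the negative a question of Keating
on heights.
\end{abstract}

\maketitle

\section*{Introduction}

This paper asks how much of the ramification of a $p$-adic Lie extension one
must know in order to find the characteristic of its base field. Fix a perfect
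field $k$ of characteristic $p>0$. A local field will mean a complete
discretely valued field with residue field $k$. Let $G$ be a compact $p$-adic
Lie group of dimension $d\ge1$. A \emph{$G$-extension} is a totally ramified
Galois extension $L/K$ of a local field, together with an isomorphism
$\Gal(L/K)\simeq G$. If there is one, then $G$ has a normal Sylow pro-$p$
subgroup $P$ and $G/P$ embeds in $k^\times$. We assume these two properties
throughout.

The field of norms of a $G$-extension is isomorphic to $\laurent{k}{\pi}$, and
$G$ acts faithfully on it. For $\s\in P$ of infinite order, let $i_n(\s)$ be
the ramification number of $\s^{p^n}$ for this action. When $G$ is abelian,
every embedding of $G$ as a closed subgroup of $\Aut_k(\laurent{k}{\pi})$ is
obtained in this way, by a theorem of Wintenberger~\cite{win80}.

For $G\simeq\ZZ_p$, Wintenberger~\cite{win04} read off the characteristic of
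$K$ from the growth of $i_n(\s)$. For $G\simeq\ZZ_p^d$ and $k$ finite, Hsia
and Li~\cite{HL} proved that $K$ has characteristic $0$ if and only if there
is a $\kappa$ such that
\begin{equation}\label{eq:rec}
\frac{i_{n+2}(\s)-i_{n+1}(\s)}{i_{n+1}(\s)-i_n(\s)}=p^d
\end{equation}
for all $n\ge\kappa$ and \emph{all} $\s\ne1$. They asked whether it is enough
to know \eqref{eq:rec} for a set of generators \cite[\S2.2]{HL}. Keating
\cite[Theorem~3.5]{keating} showed, for $G\simeq\ZZ_p^d$ and $k$ perfect, that
it is enough for $i_n(\s)/p^{dn}$ to have a nonzero limit, again for all
$\s\ne1$.

Our first result drops the commutativity of $G$ and says exactly which elements
have to be tested. We write $a_n\asymp b_n$ if $a_n/b_n$ stays between two
positive constants.

\begin{TheoremA}
Let $S$ be a nonempty set of elements of infinite order in $P$. The following
are equivalent.
\begin{enumerate}
\item[(a)] Every closed normal subgroup of $G$ of dimension at least $2$
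contains a nontrivial power of an element of $S$.
\item[(b)] For every $G$-extension $L/K$, the field $K$ has characteristic $0$
if and only if $i_n(\s)\asymp p^{dn}$ for each $\s\in S$.
\item[(c)] For every $G$-extension $L/K$, the field $K$ has characteristic $0$
if and only if each $\s\in S$ satisfies \eqref{eq:rec} for all large $n$.
\end{enumerate}
\end{TheoremA}

No uniformity in $\s$ is required in (b) or (c). For $G\simeq\ZZ_p^d$ it
follows that a single element decides the characteristic when $d\le2$. When
$d\ge3$ no countable set is enough, but a subgroup of rank $d-1$ is. If the
Lie algebra of $G$ is simple, then a single element is enough in every
dimension.

One may also try to weaken the growth condition in (b). Say that $\s$ has
\emph{height} $h$ if $i_{n+1}(\s)/i_n(\s)\to p^h$. Keating
\cite[Remark~3.6]{keating} asked whether, for $G\simeq\ZZ_p^d$ and $d\ge3$,
the characteristic must be $0$ when every $\s\neq1$ has height $d$. As he
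notes, this is so for $d=2$. Our second result shows that it fails for every
$d\ge3$.

\begin{TheoremB}
For every $d\ge2$ and every real $h\ge3$ there is a $\ZZ_p^d$-extension of
$\laurent{k}{\pi}$ in which every $\s\ne1$ has height $h$.
\end{TheoremB}

Theorem~A rests on two results about characteristic $p$.
Proposition~\ref{prop:bound} is a quantitative form of Wintenberger's theorem
\cite[Th\'eor\`eme~1.2]{win79} that the $x$-th lower ramification group has
index $o(x)$. Theorem~\ref{thm:exist} constructs $G$-extensions, for arbitrary
$G$, whose high ramification groups are prescribed exactly.

Section~\ref{sec:prelim} collects the facts we use on ramification and on
uniform groups. In Section~\ref{sec:zero} we show that \eqref{eq:rec} is
necessary for characteristic $0$, and that it is sufficient under (a).
Section~\ref{sec:construct} contains the construction and completes the proof
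of Theorem~A. Theorem~B is proved in Section~\ref{sec:height}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ramification groups and the field of norms}

Every $G$-extension $L/K$ is arithmetically profinite (\cite{sen} and
\cite[Th\'eor\`eme~1.2]{win79}). That is, its upper ramification groups $G(y)$
are open. Put
\[
\psi(y)=\int_0^y(G:G(t))\,dt,\qquad G[\psi(y)]=G(y).
\]
If $\pi$ is a uniformizer of the field of norms and
$i(\s)=\operatorname{ord}_\pi(\s\pi-\pi)-1$, then
$G[x]=\{\s: i(\s)\ge x\}$ by \cite[Corollaire~3.3.4]{win83}. We have $P=G[1]$,
and $G[x]/G[x+1]$ is killed by $p$ for $x\ge1$. The number $i(\s)$ does not
change when $K$ is replaced by a finite subextension fixed by $\s$.

Write $\Gamma_F$ for the absolute Galois group of a local field $F$, and $v_F$
for its normalized valuation. Let $E/F$ be a totally ramified Galois extension
of degree $n$ whose upper breaks are at most $u$, where $u\ge0$. Let $D$ be the
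exponent of its different and put $\delta=(D+1-n)/n$. Then
$\psi_{E/F}(y)=n(y-\delta)$ for $y\ge u$, so
\begin{equation}\label{eq:delta}
0\le\delta\le u,\qquad \Gamma_F(y)=\Gamma_E(n(y-\delta))\quad\text{for }y>u.
\end{equation}
Moreover $E$ contains an element $\vartheta$ of trace $1$ with
$v_F(\vartheta)\ge-\delta$. For these facts see
\cite[Ch.~III, \S3 and Ch.~IV]{serre}.

\subsection{Abelian extensions in characteristic $p$}

Let $W_l$ denote Witt vectors of length $l$, and let $\wp$ be Frobenius minus
the identity. Let $E$ be a local field of characteristic $p$. A vector
$a=(a_0,\dots,a_{l-1})\in W_l(E)$ defines a character
$\chi_a:\Gamma_E\to\ZZ/p^l$ by $\chi_a(\gamma)=\gamma b-b$, where $\wp b=a$.
Let $\beta(a)$ be the largest of $0$ and the numbers $-p^{l-1-i}v_E(a_i)$.

\begin{proposition}[see \cite{brylinski,EK2}]\label{prop:asw}
The character $\chi_a$ vanishes on $\Gamma_E(y)$ for $y>\beta(a)$. Every
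character $\Gamma_E\to\ZZ/p^l$ equals $\chi_a$ for some $a$ such that either
$\beta(a)=0$ or $\chi_a$ does not vanish on $\Gamma_E(\beta(a))$.
\end{proposition}

Reducing $\chi_a$ modulo $p^i$ corresponds to truncating $a$ to length $i$.
Hence if $\chi$ vanishes on $\Gamma_E(py)$, then $p\chi$ vanishes on
$\Gamma_E(y)$. So the group $A$ of a finite abelian $p$-extension of $E$
satisfies
\begin{equation}\label{eq:abelian}
A(y)^p\subset A(py)\qquad(y>0).
\end{equation}
In the other direction, class field theory gives the following.

\begin{lemma}\label{lem:cft}
Let $\ZZ_p^d=G_0\supset G_1\supset\cdots$ be subgroups with
$(G_j:G_{j+1})=p$ and trivial intersection. Let $v_0<v_1<\cdots$ be positive
integers prime to $p$, let $v_{-1}=0$, and put $\Fcal(y)=G_j$ for
$v_{j-1}<y\le v_j$. If $G_j^p\subset\Fcal(pv_j)$ for all $j$, then $\Fcal$ is
the upper ramification filtration of a $\ZZ_p^d$-extension of
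$\laurent{k}{\pi}$.
\end{lemma}

\begin{proof}
Extension of constants preserves the ramification groups, so let $k=\FF_p$.
The group of principal units is $\prod_{p\nmid v}(1+\pi^v)^{\ZZ_p}$. Its
$y$-th filtration step is topologically generated by the $(1+\pi^v)^{p^i}$
with $p^iv\ge y$. Send $1+\pi^{v_j}$ to an element of
$G_j\smallsetminus G_{j+1}$, and send the other $1+\pi^v$ with $p\nmid v$, as
well as $\pi$ and $\FF_p^\times$, to the identity. The $y$-th step then has
image $\Fcal(y)$. Now apply local class field theory.
\end{proof}

\subsection{Uniform subgroups}

Let $\gfk$ be the Lie algebra of $G$ over $\QQ_p$. We call a subspace or a
lattice of $\gfk$ \emph{stable} if it is preserved by $\Ad(G)$. For $\s\in P$
put $\log\s=p^{-n}\log\s^{p^n}$ with $n$ large.

\begin{lemma}\label{lem:uniform}
Let $l\ge2$. There are arbitrarily small open normal uniform subgroups $H$ of
$G$ with the following properties.
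\begin{enumerate}
\item[(i)] The map $N\mapsto\log N$ is an index-preserving bijection from the
open normal subgroups of $G$ contained in $H$ to the stable lattices contained
in $\log H$. Each such $N$ is uniform, $\log N^p=p\log N$, and
$N/N^p\simeq\log N/p\log N$ as $G$-modules.
\item[(ii)] For each such $N$ and each $s\ge0$, the group $H^{p^s}$ acts
trivially on $N/N^{p^{l+s}}$. In particular $N/N^{p^l}$ is abelian, and it is
free over $\ZZ/p^l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an open normal uniform subgroup $H_0$. Its open subgroups $N$ have rank at
most $d$, so the groups $N/N^{p^2}$ have bounded order
\cite[2.8, 2.13, 3.8]{DDMS}. Hence for large $a$ the group $H=H_0^{p^a}$ acts
trivially on $N/N^{p^2}$ for every open normal $N\subset H_0$, and on
$\Lambda/p^l\Lambda$ for every stable lattice $\Lambda$.

If $N\subset H$, then $[N,N]\subset N^{p^2}$. Thus $N$ is powerful and
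torsion-free, hence uniform, and $\log N$ is a lattice. If
$\Lambda\subset\log H$ is a stable lattice, then
$\operatorname{ad}(\log g)=\log\Ad(g)$ maps $\Lambda$ into $p^2\Lambda$ for
$g\in H$. So $\exp\Lambda$ is a uniform subgroup \cite[9.8]{DDMS}. The
remaining assertions follow because $\log$ matches the cosets of $N^{p^j}$ with
those of $p^j\log N$, and does so additively when $j=1$ \cite[\S4.3]{DDMS}.
\end{proof}

The Lie algebras of the closed normal subgroups of $G$ are the stable
subspaces of $\gfk$. Condition (a) of Theorem~A therefore says:
\begin{equation}\label{eq:block}
\text{every stable subspace of $\gfk$ of dimension at least $2$ meets }\log S.
\end{equation}

\section{Lie extensions over fields of characteristic 0}\label{sec:zero}

In this section $L/K$ is a $G$-extension and $H$ is given by
Lemma~\ref{lem:uniform} with $l=2$. The letters $c$ and $C$ denote positive
constants which may change from line to line.

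\subsection{A necessary condition}

The argument of Hsia and Li for this direction works for any $G$. It uses the
following theorem of Sen \cite[Proposition~4.5]{sen}: if $K$ has
characteristic $0$ and $e_K=v_K(p)$, then $G(y)^p=G(y+e_K)$ for all large $y$.

\begin{theorem}\label{thm:necessary}
If $K$ has characteristic $0$, then there is a $\kappa$ such that
\eqref{eq:rec} holds for all $n\ge\kappa$ and all $\s\in P$ of infinite order.
\end{theorem}

\begin{proof}
Choose $Y$ such that $G(Y)\subset H$ and Sen's equality holds for $y\ge Y$.
Choose $\kappa$ with $P^{p^\kappa}\subset G(Y)$. The $p$-th power map is
injective on $H$. So for $y\ge Y$, an element $g\in H$ lies in $G(y)$ if and
only if $g^p\in G(y+e_K)$. Thus $u_n=\psi^{-1}(i_n(\s))$ satisfies
$u_{n+1}=u_n+e_K$ for $n\ge\kappa$. Integrating
$(G:G(y+e_K))=p^d(G:G(y))$ over $[u_n,u_{n+1}]$ gives \eqref{eq:rec}.
\end{proof}

\subsection{A bound in characteristic $p$}

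\begin{proposition}\label{prop:bound}
Suppose that $K$ has characteristic $p$. Let $\mu(x)$ be the exponent of
$P/G[x]$. Then $\mu(x)\,(G:G[x])\le Cx$ for all $x\ge1$.
\end{proposition}

\begin{proof}
Choose $y_0>0$ with $G(y_0)\subset H$, and define
\[
B_n=G(y_n),\qquad y_{n+1}=\max\{y: B_n^p\subset G(y)\}.
\]
Then $y_{n+1}>y_n$ and $B_n^p\subset B_{n+1}\subset B_n$. For $s\ge1$, call
$n$ \emph{$s$-good} if $n\ge s$ and $B_{n-s}H^{p^s}=B_nH^{p^s}$. The chain
$(B_nH^{p^s})_n$ drops at most $ds$ times. So at most $ds^2+s$ indices fail to
be $s$-good.

Let $n$ be $s$-good and put $A=B_{n-s}$, $B=B_n$. By
Lemma~\ref{lem:uniform}(ii),
\[
[A,B]\subset B^{p^2},\qquad [A,H^{p^s}]\subset A^{p^{s+2}}\subset B^{p^2}.
\]
As $A\subset BH^{p^s}$, the group $A/B^{p^2}$ is abelian. Apply
\eqref{eq:abelian} over the field $L^A$, and translate back to $K$ by
\eqref{eq:delta} with $u=y_{n-s}$. We get $B^p\subset G(y')B^{p^2}$, where
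$y'-\delta=p(y_n-\delta)$ and $\delta\le y_{n-s}$. Since $B^{p^2}$ is the
Frattini subgroup of $B^p$, this gives $B^p\subset G(y')$. Therefore
\begin{equation}\label{eq:good}
y_{n+1}\ge py_n-(p-1)y_{n-s}\qquad\text{if $n$ is $s$-good.}
\end{equation}

Put $g_{-1}=y_0$ and $g_n=y_{n+1}-y_n$. The case $s=2$ of \eqref{eq:good}
gives $g_n\ge g_{n-1}+g_{n-2}$ for large $n$. Hence
$g_i\le C2^{-s/2}g_{i+s}$ for all $i\ge-1$ and $s\ge1$. Summing over $i$ gives
$y_{n-s}\le C2^{-s/2}y_n$ for $n\geq s$.

Now let $\epsilon_n=\max\{0,1-y_{n+1}/(py_n)\}<1$. By \eqref{eq:good}, at most
$ds^2+s$ indices $n$ have $\epsilon_n>C2^{-s/2}$. So $\sum\epsilon_n<\infty$.
It follows that $y_n\ge cp^n$, and then that $y_n-y_{n-1}\ge cp^n$.

Finally let $x=\psi(y)$ with $y_n<y\le y_{n+1}$ and $n\ge1$. The group
$G[x]=G(y)$ contains $B_{n+1}$, hence it contains $B_0^{p^{n+1}}$ and
$B_{n-1}^{p^2}$. Thus $\mu(x)\le Cp^n$ and
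\[
x\ge(y_n-y_{n-1})(G:B_{n-1})\ge cp^n(G:G[x]).\qedhere
\]
\end{proof}

\subsection{A sufficient condition}

\begin{theorem}\label{thm:sufficient}
Let $S$ be a nonempty set of elements of infinite order in $P$ which satisfies
\eqref{eq:block}. If $i_n(\s)\asymp p^{dn}$ for each $\s\in S$, then $K$ has
characteristic~$0$.
\end{theorem}

\begin{proof}
We turn the ramification groups into norms on $\gfk$. Let $x$ run through the
integers with $G[x]\subset H$. Let $|\cdot|$ and $\|\cdot\|_x$ be the norms
with values in $p^\ZZ\cup\{0\}$ whose unit balls are $\log H$ and $\log G[x]$.
Put $N_x=x^{-1/d}\|\cdot\|_x$. These norms are $G$-invariant, and
$N_x\le2N_{x+1}$. For $\s\in S$ and large $x$ we have $\|\log\s\|_x=p^n$,
where $i_{n-1}(\s)<x\le i_n(\s)$. Hence
\begin{equation}\label{eq:onS}
N_x(v)\asymp1\qquad\text{for each }v\in\log S.
\end{equation}

A subquotient $Y$ of $\gfk$ inherits the norms $|\cdot|$ and $N_x$. By the
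theory of elementary divisors, it has a basis $(e_i)$ which is orthonormal for
the first and orthogonal for the second. Put $D_x(Y)=\prod N_x(e_i)$. This is
$x^{-\dim Y/d}$ times a lattice index, so it is multiplicative in short exact
sequences. Also $D_x(\gfk)=(H:G[x])/x$.

Suppose that $K$ has characteristic $p$. We have $\|v\|_x\le\mu(x)|v|$, so
\eqref{eq:onS} gives $\mu(x)\ge cx^{1/d}$. By Proposition~\ref{prop:bound},
\begin{equation}\label{eq:det}
D_x(\gfk)\le Cx^{-1/d}.
\end{equation}
We shall contradict this. Write $\soc V$ for the sum of the simple submodules
of a representation $V$ of $G$.

\begin{claim}
There is a stable subspace $Z$ of dimension at most $1$ such that, for
infinitely many $x$, we have $N_x\ge c|\cdot|$ on $\soc(\gfk/Z)$.
\end{claim}

Grant the claim and consider only these $x$. Let $J$ be the radical of the
$\QQ_p$-algebra spanned by $G$ in $\operatorname{End}(\gfk/Z)$. Let $V_i$ be
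the subspace killed by $J^i$, so that $V_1=\soc(\gfk/Z)$. A basis
$a_1,\dots,a_m$ of $J^i$ defines an injection $V_{i+1}/V_i\to V_1^m$. Each
$a_j$ is a fixed linear combination of isometries of $N_x$. So for
$v\in V_{i+1}$,
\[
N_x(v)\ge c\max_jN_x(a_jv)\ge c\max_j|a_jv|\ge c\min_{v'\in V_i}|v-v'|.
\]
Thus $D_x(V_{i+1}/V_i)\ge c$ for all $i$, and $D_x(\gfk/Z)\ge c$. Then
\eqref{eq:det} gives $D_x(Z)\le Cx^{-1/d}$. This is false for $Z=0$. If
$Z=\QQ_pz$ with $z\neq0$, it says that $\|z\|_x$ is bounded, which is false
because $\bigcap G[x]=1$.

It remains to prove the claim. Let $U=\{v\in\gfk:\sup_xN_x(v)<\infty\}$. This
is a stable subspace containing $\log S$, and $N_x\le C|\cdot|$ on $U$. So
every subsequence of $(N_x)$ has a further subsequence which converges
uniformly on the unit sphere of $U$ to an invariant seminorm. We call these
the \emph{limit seminorms}. The kernel of a limit seminorm is stable, and it
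misses $\log S$ by \eqref{eq:onS}. Hence it has dimension at most $1$. Let
$m_x$ be the minimum of $N_x$ on the unit sphere of $U$.

If $\soc\gfk\subset U$ and $m_x\not\to0$, the claim holds with $Z=0$. Two
cases are left.

\smallskip\noindent\textbf{Case (I): $m_x\to0$.}
Choose a basis of $U$ which is orthonormal for $|\cdot|$ and orthogonal for
$N_x$. One basis vector $z_x$ has $N_x(z_x)=m_x$. The others have $N_x\ge c$,
since no limit seminorm vanishes on a plane. Therefore $D_x(U)\ge cm_x$, and
the $|\cdot|$-distance from any $v\in U$ to $\QQ_pz_x$ is at most $CN_x(v)$.

Taking $v=z_{x+1}$, we see that the lines $\QQ_pz_x$ and $\QQ_pz_{x+1}$ are at
distance at most $Cm_{x+1}$. The distance between lines is an ultrametric. So
these lines converge to a line $Z=\QQ_pz$, with $|z|=1$, whose distance from
$\QQ_pz_x$ is at most $C\sup_{y>x}m_y$. The line $Z$ is the kernel of every
limit seminorm, so it is stable and misses $\log S$.

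For infinitely many $x$ we have $m_x\ge m_y$ for all $y>x$. For these $x$ we
get $N_x(z)\le Cm_x$, and hence $D_x(U/Z)\ge c$. Since $N_x\le C|\cdot|$ on
$U/Z$, it follows that $N_x\ge c|\cdot|$ on $U/Z$. Finally, the preimage of a
simple submodule of $\gfk/Z$ has dimension at least $2$, so it meets
$\log S\subset U\smallsetminus Z$. Thus $\soc(\gfk/Z)\subset U/Z$.

\smallskip\noindent\textbf{Case (II): $\soc\gfk\not\subset U$.}
There is a simple submodule $W$ with $W\cap U=0$. By \eqref{eq:block} it is a
line $\QQ_pw$. If a simple submodule $W'$ were not contained in $U\oplus W$,
then $W\oplus W'$ would miss $\log S$. So $\soc\gfk\subset U\oplus W$. If a
limit seminorm had a nonzero kernel $Z'$, then $W\oplus Z'$ would miss
$\log S$. So $c|\cdot|\le N_x\le C|\cdot|$ on $U$ for all $x$.

Let $r_x=N_x(w+u_x)$ be the minimum of $N_x$ on $w+U$. Then
\[
|u_{x+1}-u_x|\le CN_x(u_{x+1}-u_x)\le C\max\{r_x,r_{x+1}\}.
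\]
Hence $|u_x|$, and with it $N_x(w)$, is at most $C\max_{y\le x}r_y$. As
$w\notin U$, the sequence $r_x$ is unbounded. So
$r_x=\max_{y\le x}r_y\ge1$ for infinitely many $x$. For these $x$, and for
$v=u+aw$ with $u\in U$ and $a\in\QQ_p$, we have
\[
N_x(v)\ge|a|r_x\ge\max\{|a|,\,cN_x(aw)\}.
\]
It follows that $|u|\le CN_x(u)\le CN_x(v)$ too. Thus the claim holds with
$Z=0$.
\end{proof}

\section{Prescribed ramification in characteristic $p$}\label{sec:construct}

We now show that \eqref{eq:block} cannot be weakened. Embedding problems with
$p$-group kernel in characteristic $p$ were first solved by Witt~\cite{witt},
and it is a familiar device to twist a solution by a highly ramified
Artin--Schreier class; see for instance~\cite{EK1}. We need to do this
infinitely often, with breaks which grow only slightly faster than $p^n$.

The following notation is fixed in this section. Let
$\theta:G/P\to k^\times$ be an embedding, and let $e=(G:P)$. Put
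$K=\laurent{k}{\pi}$ and $F=K(\varpi)$, where $\varpi^e=\pi$. Identify
$\Gal(F/K)$ with $G/P$ by $g\varpi=\theta(g)\varpi$. Write $\Gamma=\Gamma_K$
and $\Gamma^y=\Gamma_F(y)$. The groups $\Gamma^y$ are normal in $\Gamma$. For
a closed normal subgroup $N\subset P$ of $G$, a continuous homomorphism
$\Gamma\to G/N$ is called \emph{proper} if it lifts $\Gamma\to G/P$ and maps
the inertia group onto $G/N$.

Let $Q$ be a finite simple $\FF_p[G]$-module. Then $P$ acts trivially on $Q$,
and $Q$ is a finite field on which $G/P$ acts by multiplications. Put
\[
X(Q)=\{v\in\ZZ:\theta^v\text{ occurs in }Q\otimes_{\FF_p}k\}.
\]
This is a nonempty union of classes modulo $e$. We have $v\in X(Q)$ if and
only if $pv\in X(Q)$, and $(|Q|-1)v\equiv0\pmod e$ for $v\in X(Q)$.

\subsection{Lifting and twisting}

Let $\rho:\Gamma\to\Delta=G/N$ be proper, with $N$ open. Let $u\ge0$ be such
that $\rho(\Gamma^y)=1$ for $y>u$, and let $E$ be the fixed field of
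$\ker\rho$. Fix $l\ge1$. For $D\ge0$ put
\[
W(D)=\{a\in W_l(E):v_F(a_i)\ge-p^iD\text{ for all }i\}.
\]
These are $\Delta$-stable additive groups, with
$W(D)W(D')\subset W(D+D')$ and $\wp W(D)\subset W(pD)$.

Choose $\vartheta\in E$ with $\operatorname{Tr}_{E/F}\vartheta=1$ and
$v_F(\vartheta)\ge-u$. Let $T=\operatorname{Tr}_{E/F}[\vartheta]$, where the
brackets denote the Teichm\"uller lift. Then $T\in W(u)$ and $(1-T)^l=0$, so
$T^{-1}\in W((l-1)u)$. Hence
\[
\Theta=[\vartheta]/(eT)\quad\text{satisfies}\quad\Theta\in W(lu),\qquad
\sum_{g\in\Delta}g\Theta=1.
\]

Let $M$ be a finite $\Delta$-module which is free over $\ZZ/p^l$. We let
$\Gamma$ act diagonally on $M\otimes W_l(K^{\rm sep})$. On this module $\wp$
is surjective with kernel $M$. If $a\in M\otimes W(D)$ and $\wp b=a$, then
\eqref{eq:delta} and Proposition~\ref{prop:asw} give, for $i\ge1$,
\begin{equation}\label{eq:conductor}
\gamma b-b\in p^iM\qquad\text{for }\gamma\in\Gamma^y,\quad y>u+p^{i-1}D.
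\end{equation}

\begin{lemma}\label{lem:lift}
Suppose that $M=N/N'$, where $N'$ is an open normal subgroup of $G$. Then
$\rho$ has a lift $\rho':\Gamma\to G/N'$ such that
$\rho'(\Gamma^y)\subset p^iM$ for all $i\ge1$ and $y>2lp^iu$.
\end{lemma}

\begin{proof}
Choose a section $s:\Delta\to G/N'$ with $s(1)=1$, and write
$s(g)s(h)=z(g,h)s(gh)$. Put
\[
f(g)=\sum_{h\in\Delta}gh(\Theta)\,z(g,h),\qquad
a=-\sum_{g\in\Delta}g(\Theta)\,\wp f(g).
\]
The cocycle identity for $z$ gives $\partial f=z$. So $\wp f$ is a
$1$-cocycle, and $\partial a=\wp f$. Moreover $f(1)=0$ and
$a\in M\otimes W((p+1)lu)$. Let $\wp b=a$, and put
$c(\gamma)=\gamma b-b-f(\rho(\gamma))$. Then $\wp c=0$ and $\partial c=-z$. So
$c$ has values in $M$, and $\rho'(\gamma)=c(\gamma)s(\rho(\gamma))$ is a
homomorphism. The bound follows from \eqref{eq:conductor}, because
$1+p^{i-1}(p+1)l\le2lp^i$.
\end{proof}

\begin{lemma}\label{lem:twist}
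Let $Q$ be a simple quotient of $M$, and let $v\in X(Q)$ be positive and prime
to $p$. There is a cocycle $c:\Gamma\to M$ such that
\begin{enumerate}
\item[(i)] the image of $c(\Gamma^y)$ in $Q$ is $Q$ for $y=v$, and is $0$ for
$y>v$;
\item[(ii)] $c(\Gamma^y)\subset p^iM$ for all $i\ge1$ and
$y>p^{i-1}(v+(l+1)u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $q\ne0$ in $Q\otimes k$ on which $G$ acts by $\theta^v$. Then
$q\varpi^{-v}$ is $\Delta$-invariant. Lift $q$ to
$\tilde q\in M\otimes W_l(k)$, and put
\[
a=\sum_{g\in\Delta}g\bigl(\Theta\,\tilde q\,[\varpi^{-v}]\bigr)
\in M\otimes W(v+lu).
\]
Let $\wp b=a$ and $c(\gamma)=\gamma b-b$. Then (ii) follows from
\eqref{eq:conductor}. The image of $a$ in $Q\otimes E$ is $q\varpi^{-v}$. So on
$\Gamma_F$ the image of $c$ in $Q$ is the Artin--Schreier homomorphism attached
to $q\varpi^{-v}$. It vanishes on $\Gamma^y$ for $y>v$, but not on $\Gamma^v$.
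The image of $\Gamma^v$ is a submodule because $\Gamma^v$ is normal in
$\Gamma$. This gives (i).
\end{proof}

\subsection{An existence theorem}

\begin{theorem}\label{thm:exist}
Let $P\supset G_0\supset G_1\supset\cdots$ be open normal subgroups of $G$
with trivial intersection, such that each $Q_j=G_j/G_{j+1}$ is a simple
$\FF_p[G]$-module. Let $v_0<v_1<\cdots$ be positive integers prime to $p$,
with $v_j\in X(Q_j)$ and $v_{j+1}-v_j\to\infty$. Put $\Fcal(y)=G_j$ for
$v_{j-1}<y\le v_j$. Suppose that for some $\lambda>p$,
\begin{equation}\label{eq:lambda}
\Fcal(y)^p\subset\Fcal(\lambda y)\qquad\text{for all large }y.
\end{equation}
Then there is a proper $\rho:\Gamma\to G$ with $\rho(\Gamma^y)=\Fcal(y)$ for
all large $y$.
\end{theorem}

\begin{proof}
We lift through $m$ powers of $p$ at a time, with $m$ so large that the factor
lost in Lemma~\ref{lem:lift} is absorbed by $(\lambda/p)^m$. Choose $m$ with
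$\lambda^m\ge4mp^{m+1}$. Choose $H$ as in Lemma~\ref{lem:uniform} for $l=2m$,
inside the Frattini subgroup of $P$.

There is a proper homomorphism $\rho_H:\Gamma\to G/H$. Indeed, descend from
$P$ to $H$ along a chief series of $G$. At each step lift by
Lemma~\ref{lem:lift}, and then multiply by a cocycle from
Lemma~\ref{lem:twist}, with $v$ so large that the lift kills $\Gamma^v$. By
the choice of $H$, every lift of $\rho_H$ is proper. Fix $u\ge1$ with
$\rho_H(\Gamma^y)=1$ for $y>u$, and put $B=(2m+1)u$.

Repeated use of Lemma~\ref{lem:lift} with $l=m$ gives a lift
$\rho_*:\Gamma\to G$ with $\rho_*(\Gamma^y)\subset H^{p^{mn}}$ for
$y>(2mp^m)^nu$. By \eqref{eq:lambda} there are $y_*$ and $n_*$ such that
$\Fcal(\lambda^{mn}y_*)^{p^m}\supset H^{p^{m(n+n_*)}}$ for all $n$. As
$\lambda^m>2mp^m$, there are arbitrarily large $w_0$ with
$\rho_*(\Gamma^{w_0})\subset\Fcal(w_0)^{p^m}$. Fix one so large that
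$\Fcal(w_0)\subset H$, that \eqref{eq:lambda} holds for $y\ge w_0$, and that
\[
v_j+B\le\min\{v_{j+1},\ 2v_j,\ \lambda v_j/p\}\qquad\text{whenever }v_j\ge w_0.
\]
Put $w_n=\lambda^{mn}w_0$ and $F_n=\Fcal(w_n)$, so that
$F_n^{p^m}\subset F_{n+1}$. We construct lifts
$\rho_n:\Gamma\to G/F_n^{p^m}$ of $\rho_H$, with $\rho_{n+1}\equiv\rho_n$
modulo $F_n$, such that
\begin{enumerate}
\item[(A)] $\rho_n(\Gamma^y)$ lies in the image of $\Fcal(y)$ for $y\ge w_0$;
\item[(B)] $\rho_n(\Gamma^y)=1$ for $y>2p^mw_n$;
\item[(C)] $\rho_n(\Gamma^{v_j})$ maps onto $Q_j$ for $w_0\le v_j<w_n$.
\end{enumerate}
For $\rho_0$ we take the reduction of $\rho_*$.

Given $\rho_n$, apply Lemma~\ref{lem:lift} to it with $l=m$. Since
$4mp^{m+1}w_n\le w_{n+1}$, we get a lift $\rho':\Gamma\to G/F_n^{p^{2m}}$ with
\[
\rho'(\Gamma^y)\subset F_n^{p^{m+i}}/F_n^{p^{2m}}
\qquad\text{for }y>p^{i-1}w_{n+1},\quad1\le i\le m.
\]
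In particular $\rho'$ kills $\Gamma^y$ for $y>p^{m-1}w_{n+1}$. It satisfies
(A), because $F_n^{p^{m+i}}\subset\Fcal(y)$ for $y\le p^iw_{n+1}$ and $i\ge0$.

For each $j$ with $w_n\le v_j<w_{n+1}$, apply Lemma~\ref{lem:twist} to
$\rho_H$, with $M=G_j/G_j^{p^{2m}}$, $Q=Q_j$ and $v=v_j$. Let $c_j$ be the
resulting cocycle, mapped into the abelian group $F_n/F_n^{p^{2m}}$. It has
the following two properties.

First, $c_j(\Gamma^y)$ lies in the image of $\Fcal(y)$ for all $y\geq w_0$.
This is clear for $y\le v_j$, and it follows from Lemma~\ref{lem:twist}(i) for
$v_j<y\le v_{j+1}$. For larger $y$, choose $i\ge1$ with
$p^{i-1}(v_j+B)<y\le p^i(v_j+B)$. Then $y\le\lambda^iv_j$, so
$G_j^{p^i}\subset\Fcal(y)$, and Lemma~\ref{lem:twist}(ii) applies.

Second, $c_j(\Gamma^y)$ lies in the image of $F_{n+1}^{p^m}$ for
$y>2p^mw_{n+1}$. To see this, let $i\geq1$ be least with
$\lambda^iv_j\ge w_{n+1}$. Then $G_j^{p^{i+m}}\subset F_{n+1}^{p^m}$ and
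$p^{i+m-1}(v_j+B)<2p^mw_{n+1}$, so Lemma~\ref{lem:twist}(ii) applies again.

Now go through these $j$ in increasing order. The image of
$\rho'(\Gamma^{v_j})$ in $Q_j$ is a submodule. If it is zero, replace $\rho'$
by the homomorphism $c_j\rho'$. This achieves (C) for $j$ and preserves (A).
It does not change $\rho'$ modulo $G_j$, so it preserves (C) for smaller
indices. Let $\rho_{n+1}$ be the reduction of the final $\rho'$ modulo
$F_{n+1}^{p^m}$. It satisfies (B) by the second property of the $c_j$. This
completes the induction.

The maps $\rho_n$ modulo $F_n$ define a proper $\rho:\Gamma\to G$. For
$y\ge w_0$ the closed group $\rho(\Gamma^y)$ lies in $\Fcal(y)$ by (A), and it
is dense in $\Fcal(y)$ by (C).
\end{proof}

\subsection{The proof of Theorem A}

\begin{theorem}\label{thm:mimic}
Let $\gn\ne\gfk$ be a stable subspace of dimension $r\ge2$. There is a
$G$-extension of $\laurent{k}{\pi}$ in which every $\s\in P$ with
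$\log\s\notin\gn$ satisfies \eqref{eq:rec} for all large $n$.
\end{theorem}

\begin{proof}
We design the lower filtration. On $\gfk/\gn$ it will be periodic, as in
characteristic $0$, and on $\gn$ it will drop only rarely.

\smallskip\noindent\emph{The filtration.}
Take $H$ as in Lemma~\ref{lem:uniform}, and put $A_1=\log H$ and
$M_0=A_1\cap\gn$. Choose chains of stable lattices with simple quotients
\[
A_1\supset A_2\supset\dots\supset A_{q+1}=pA_1+M_0,\qquad
M_0\supset M_1\supset\cdots,
\]
where the second refines the chain $(p^nM_0)$. Note that
$pM_h\subset M_{h+1}$. Put $R=p^r$ and $\xi=(p-1)/(R-1)$. Let $\alpha$ be a
large number, to be fixed later. Choose integers $\alpha_1<\dots<\alpha_q$ and
$\beta_0,\beta_1,\dots$ with
\begin{align*}
\alpha_i&\in X(A_i/A_{i+1}), & \alpha_i&=\alpha+O(1),\\
\beta_h&\in X(M_h/M_{h+1}), & \beta_h&=\alpha\bigl(1+\xi(p^d-1)\bigr)+O(1),
\end{align*}
where the implied constants depend only on $d$ and $e$. Then
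$\alpha_q<\beta_h<p^d\alpha_1$.

For $x>0$ put $\Lambda(x)=p^nA_i+M_h$. Here $\alpha_ip^{dn}$ is the least
number of this form (with $n\geq0$) which is at least $x$, and likewise
$\beta_hp^{dh^2}$. Since $p^nM_0\subset M_h$ for $h\le n$, the filtration
$\Lambda$ jumps at $\alpha_ip^{dn}$ with quotient $A_i/A_{i+1}$, and at
$\beta_hp^{dh^2}$ with quotient $M_h/M_{h+1}$. List all sufficiently large
jumps as $x_0<x_1<\cdots$. Put $G_j=\exp\Lambda(x_j)$, $Q_j=G_j/G_{j+1}$ and
$I_j=(P:G_j)$. Then $x_j\in X(Q_j)$. Define
\[
v_0=e+x_0/I_0,\qquad v_j=v_{j-1}+(x_j-x_{j-1})/I_j.
\]

If $\alpha_1p^{dn}\le x_j<\alpha_1p^{d(n+1)}$, then
$I_j=p^{(d-r)n+O(\sqrt n)}$, while $p^{d(n-1)}$ divides $x_j$ and the
preceding jump. So the $v_j$ are integers congruent to $e$ modulo $p$, and
$v_{j+1}-v_j\to\infty$. From $I_{j+1}=|Q_j|I_j$ and
$(|Q_j|-1)x_j\equiv0\pmod e$ we get $I_jv_j\equiv x_j\pmod e$ by induction.
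Hence $v_j\in X(Q_j)$.

\smallskip\noindent\emph{The growth condition.}
Let $\phi$ be the piecewise linear function with $\phi(x_j)=v_j$. We show
that, if $\alpha$ is large enough, there is a $\lambda>p$ with
\begin{equation}\label{eq:period}
\phi(\alpha_ip^{d(n+1)})\ge\lambda\,\phi(\alpha_ip^{dn})
\qquad\text{for all $i$ and all large $n$.}
\end{equation}
Let $J_n$ be the index of $\exp\Lambda(x)$ in $P$ for $x$ slightly larger than
$\alpha_qp^{dn}$. Put $f_n=(M_h:M_{h+1})$ if $n=h^2$, and $f_n=1$ if $n$ is
not a square. Then $1\le f_n\le R$ and $J_{n+1}=p^{d-r}f_nJ_n$. Set
\[
a_n=\frac{\alpha(p^d-1)p^{dn}}{(R-1)J_n},\qquad
b_n=p-1+\frac{R-p}{f_n},\qquad s_n=\sum_{m<n}a_mb_m.
\]
Thus $a_{n+1}=Ra_n/f_n$ and $b_n=(R-1)(\xi+(1-\xi)/f_n)$. The increase of
$\phi$ from $\alpha_1p^{dn}$ to $\alpha_qp^{dn}$ is $O(a_n/\alpha)$. Its
increase from $\alpha_1p^{dn}$ to $\alpha_1p^{d(n+1)}$ is
$(1+O(1/\alpha))a_nb_n$. Since $a_n\le Rs_n$ and $s_n\to\infty$, we get
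\begin{equation}\label{eq:phi}
\phi(\alpha_ip^{dn})=(1+O(1/\alpha))\,s_n\qquad\text{for large }n,
\end{equation}
with implied constants depending only on $p$, $d$ and $e$.

Put $z_n=s_n/a_n$, so that $z_{n+1}=f_n(z_n+b_n)/R$. If $n$ is not a square,
then $z_{n+1}-1=(z_n-1)/R$. If $n$ is a square, then
$0<z_{n+1}\le z_n+p-p/R$. The gaps between squares tend to infinity. Hence
$z_n\to1$ along the squares, and $\limsup z_n\le p+1-p/R$. Now
$s_{n+1}/s_n=1+b_n/z_n$. The lower limits of this ratio along the squares and
along the nonsquares are therefore at least
\[
p+\frac{R-p}{R}\qquad\text{and}\qquad1+\frac{R-1}{p+1-p/R}
\]
respectively. Both numbers are independent of $\alpha$. Both exceed $p$, since
$R\ge p^2$; this is where $r\ge2$ is used. So \eqref{eq:period} follows from
\eqref{eq:phi}.

By \eqref{eq:period}, when $\phi(x)$ is large and is multiplied by $\lambda$,
the summand $p^nA_i$ of $\Lambda(x)$ shrinks at most to $p^{n+1}A_i$. The
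summand $M_h$ shrinks at most to $M_{h+1}\supset pM_h$, because a whole
interval $[\alpha_1p^{dm},\alpha_1p^{d(m+1)}]$ lies between
$\beta_hp^{dh^2}$ and $\beta_{h+1}p^{d(h+1)^2}$. This proves
\eqref{eq:lambda}.

\smallskip\noindent\emph{The ramification numbers.}
Let $L/K$ be the $G$-extension given by Theorem~\ref{thm:exist}. For large $j$
we have $\psi_{L/F}(v_j)-\psi_{L/F}(v_{j-1})=x_j-x_{j-1}$. So there is a
constant $C_0$ such that $i(g)=x_j+C_0$ for all large $j$ and all
$g\in G_j\smallsetminus G_{j+1}$.

Let $\log\s\notin\gn$. There are $a\in\ZZ$ and $i\le q$ such that $\log\s$
lies in $p^aA_i+\gn$ but not in $p^aA_{i+1}+\gn$. Write $\log\s=v'+v''$ with
$v'\in p^aA_i$ and $v''\in\gn$. At $x=\alpha_ip^{d(n+a)}$ we have
$\Lambda(x)=p^{n+a}A_i+M_h$ with $h=O(\sqrt n)$, so $p^nv''\in M_h$ for large
$n$. Thus $p^n\log\s$ leaves the filtration exactly at this $x$. Hence
$i_n(\s)=\alpha_ip^{d(n+a)}+C_0$ for large $n$, which gives \eqref{eq:rec}.
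\end{proof}

\begin{proof}[Proof of Theorem A]
If \eqref{eq:rec} holds for large $n$, then $i_n(\s)=ap^{dn}+b$ for large $n$,
with $a>0$. So (a) implies (b) by Theorems~\ref{thm:necessary}
and~\ref{thm:sufficient}, and (b) implies (c) by Theorem~\ref{thm:necessary}.
If (a) fails, some stable subspace $\gn$ of dimension at least $2$ misses
$\log S$. As $S$ is nonempty, $\gn\ne\gfk$. Then Theorem~\ref{thm:mimic} shows
that (c) fails.
\end{proof}

Call $S$ a \emph{test set} if it satisfies the conditions of Theorem~A.

\begin{corollary}
If $d\le2$, or if $\gfk$ is simple, then any one element of infinite order in
$P$ forms a test set. If $G\simeq\ZZ_p^d$ with $d\ge3$, then there is no
countable test set, but the nontrivial elements of any closed subgroup of rank
$d-1$ form one.
\end{corollary}

\begin{proof}
In the first two cases no proper stable subspace has dimension at least $2$.
In the last case all subspaces are stable. Any countable set of nonzero
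vectors is missed by some hyperplane, while every hyperplane meets every plane
nontrivially.
\end{proof}

\begin{example}
Here is an explicit negative answer to the question of Hsia and Li. Apply
Lemma~\ref{lem:cft} to the following filtration of $\ZZ_p^3$. The first factor
shrinks by $p$ at each break $2p^{n+1}-1$, $n\ge0$. The second and third
factors take turns to shrink by $p$ at the breaks $3p^{n+1}-1$. If the first
coordinate of $\s$ is a unit, then $i_n(\s)=\psi(2p^{n+1}-1)$. So for all
$n\ge0$,
\begin{align*}
i_{n+1}(\s)-i_n(\s)&=p^{2n+1}\cdot p^{n+1}+p^{2n+2}\cdot(2p-3)p^{n+1}\\
&=(p-1)(2p-1)p^{3n+2}.
\end{align*}
Thus the basis $(1,0,0)$, $(1,1,0)$, $(1,0,1)$ satisfies \eqref{eq:rec} for
all $n\ge0$, although the base field has characteristic $p$.
\end{example}

\section{Heights of commuting automorphisms}\label{sec:height}

\subsection{The proof of Theorem B}

We build a filtration of $\ZZ_p^d$ in which only two coordinates shrink at any
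time. The coordinates are changed now and then, so that no fixed element
notices the ones which are at rest. Changing a basis at a moment when two
elementary divisors agree is an idea from the parametric geometry of numbers;
compare~\cite{roy}.

Write $G=\ZZ_p^d$ additively, with $\s=(\s_0,\dots,\s_{d-1})$, and let $\nu$
be the $p$-adic valuation. For $m\ge1$ let $j(m)\in\{1,\dots,d-1\}$ be
congruent to $m$ modulo $d-1$, and put
\[
\eta_m=\frac1{m+1},\qquad
\ell_m(\s)=\s_0+\sum_{1\le i<m}p^{i^2}\s_{j(i)}.
\]
For each $\s\ne0$ we have
\begin{equation}\label{eq:ell}
\nu(\ell_m(\s))=O(m^2)\qquad(m\to\infty).
\end{equation}
This is clear if $\lim\ell_m(\s)\ne0$. Otherwise $\s_j\neq0$ for some
$j\geq1$, and $\ell_m(\s)=-\sum_{i\ge m}p^{i^2}\s_{j(i)}$. The first nonzero
term has $i<m+d$, and for large $m$ it dominates the others.

\smallskip\noindent\emph{The filtration.}
We define times $0=T_1\le T_1'<T_2\le T_2'<\cdots$ and continuous functions
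$b_1,\dots,b_{d-1}$ on $[0,\infty)$ with $b_j(0)=0$. On $[T_m,T_{m+1}]$ all
the $b_j$ except $b_{j(m)}$ are constant. The function $b_{j(m)}$ has slope
$1+\eta_m$ until the time $T_m'$ at which $b_{j(m)}(t)=t$. After that it has
slope $1-\eta_m$. We choose $T_{m+1}$ so that $b_{j(m)}(T_{m+1})$ is an
integer and
\begin{equation}\label{eq:lag}
T_{m+1}-b_j(T_{m+1})\ge(m+1)^3\qquad\text{for all }j.
\end{equation}
For $T_{m-1}'\le t\le T_m'$ (with $T_0'=0$) put
\[
f_\s(t)=\max\Bigl\{t-\nu(\ell_m(\s)),\
\max_{j\ge1}\bigl(b_j(t)-\nu(\s_j)\bigr)\Bigr\}.
\]
The two definitions agree at $t=T_m'$, because $b_{j(m)}(t)=t$ there and
$\ell_{m+1}(\s)-\ell_m(\s)\in\s_{j(m)}\ZZ_p$. So for $\s\ne0$ the function
$f_\s$ is continuous and nondecreasing, and $f_{p\s}=f_\s-1$.

Fix $\s\ne0$. By \eqref{eq:ell} and \eqref{eq:lag}, for large $m$ the maximum
is not attained on $[T_m,T_{m+1}]$ by a term with $j\ne j(m)$. So the slopes
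of $f_\s$ tend to $1$. For large $n$ there is thus a unique $t_n(\s)$ with
$f_\s(t_n(\s))=n$, and
\begin{equation}\label{eq:tn}
t_{n+1}(\s)-t_n(\s)\to1.
\end{equation}

The groups $\Lambda(t)=\{\s\in G:f_\s(t)\le0\}$ decrease and have trivial
intersection. For large $n$, we have $p^n\s\in\Lambda(t)$ if and only if
$t\le t_n(\s)$. Put $b=\sum b_j$. At any time at most one $b_j(t)$ is not an
integer, so $\Lambda(t)$ has index $p^{\lceil t\rceil+\lceil b(t)\rceil}$.
Refine $\Lambda$ to a chain $G=G_0\supset G_1\supset\cdots$ with steps of
index $p$, and let $s_j$ be the time at which the step
$G_j\supset G_{j+1}$ occurs. The sequence $s_0\le s_1\le\cdots$ merges the
nonnegative integers with the points where $b$ is an integer. The slopes of
$b$ are at most $3/2$ and tend to $1$. Hence $s_{j+2}-s_j\ge2/3$, and
$s_{j+2}-s_j\to1$.

\smallskip\noindent\emph{The extension.}
Let $\tau$ be the continuous function with $\tau(0)=0$ and with slope
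$1+\eta_m$ on $[T_m,T_{m+1}]$. Put
\[
\lambda=p^{h-2}\ge p,\qquad Y(t)=20\bigl(\lambda^{\tau(t)}-1\bigr).
\]
Let $v_j$ be the least integer prime to $p$ which exceeds both $Y(s_j)$ and
$v_{j-1}$, where $v_{-1}=0$. Since $Y(s_{j+2})\ge Y(s_j)+4$, induction gives
$Y(s_j)<v_j\le Y(s_j)+4$.

Given $j$, define $t'$ by $\tau(t')=\tau(s_j)+1$, and let $j'$ be least with
$s_{j'}\ge t'$. No $f_\s$ grows faster than $\tau$, so
$pG_j\subset p\Lambda(s_j)\subset\Lambda(t')=G_{j'}$. Also
\[
v_{j'}>Y(t')=\lambda Y(s_j)+20(\lambda-1)\ge pv_j.
\]
So Lemma~\ref{lem:cft} gives a $\ZZ_p^d$-extension of $\laurent{k}{\pi}$ with
these groups and breaks.

\smallskip\noindent\emph{The heights.}
We have $v_{j+2}/v_j\to\lambda$. For $\s\ne0$ we have $i_n(\s)=\psi(y_n)$,
where $y_n=Y(t_n(\s))+O(1)$. So $y_{n+1}/y_n\to\lambda$ by \eqref{eq:tn}. With
$z_+=\max\{z,0\}$,
\[
\psi(y)=y+(p-1)\sum_{j\ge0}p^j(y-v_j)_+ .
\]
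Uniformly in $j$ we have
$(y_{n+1}-v_{j+2})_+=\lambda(y_n-v_j)_++o(y_n)$. For large $n$, both positive
parts vanish unless $v_j\le2y_n$. An interval $[y/2,2y]$ contains boundedly
many $v_j$, so $y\sum_{v_j\le2y}p^j=O(\psi(y))$. Finally $y=o(\psi(y))$.
Summing over $j$, we obtain
\[
\psi(y_{n+1})=(p^2\lambda+o(1))\,\psi(y_n).
\]
As $p^2\lambda=p^h$, the element $\s$ has height $h$. This proves
Theorem~B.\qed

\subsection{Final remarks}

Theorem~B shows that neither half of the condition $i_n(\s)\asymp p^{dn}$ in
Theorem~A can be dropped in general, even when every element is tested. For
$d\ge4$ and $h=3$ it gives an extension in characteristic $p$ with
$i_n(\s)=o(p^{dn})$ for all $\s\ne1$. For $h>d$ it gives one with
$i_n(\s)/p^{dn}\to\infty$ for all $\s\ne1$.

For abelian $G$, Wintenberger's equivalence~\cite{win80} turns Theorem~A into
a statement about all closed subgroups of $\Aut_k(\laurent{k}{\pi})$
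isomorphic to $G$, which is the form used in~\cite{HL}. For nonabelian $G$ the
theorem applies to the subgroups which come from the field of norms. We have
not considered the problem of recognizing these subgroups.

\begin{thebibliography}{99}

\bibitem{brylinski}
J.-L. Brylinski, \emph{Th\'eorie du corps de classes de Kato et rev\^etements
ab\'eliens de surfaces}, Ann. Inst. Fourier \textbf{33} (1983), no.~3, 23--38.

\bibitem{DDMS}
J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$
groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{EK1}
G. G. Elder and K. Keating, \emph{A converse to the Hasse--Arf theorem},
arXiv:2302.00222.

\bibitem{EK2}
G. G. Elder and K. Keating, \emph{Artin--Schreier--Witt extensions and
ramification breaks}, arXiv:2503.16830.

\bibitem{HL}
L.-C. Hsia and H.-C. Li, \emph{Ramification filtrations of certain abelian Lie
extensions of local fields}, J. Number Theory \textbf{168} (2016), 135--153;
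arXiv:1502.06815.

\bibitem{keating}
K. Keating, \emph{On the numerology of ramification data for power series in
characteristic $p$}, arXiv:1804.05222.

\bibitem{roy}
D. Roy, \emph{On Schmidt and Summerer parametric geometry of numbers}, Ann. of
Math. \textbf{182} (2015), 739--786.

\bibitem{sen}
S. Sen, \emph{Ramification in $p$-adic Lie extensions}, Invent. Math.
\textbf{17} (1972), 44--50.

\bibitem{serre}
J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer,
1979.

\bibitem{win79}
J.-P. Wintenberger, \emph{Extensions de Lie et groupes d'automorphismes des
corps locaux de caract\'eristique $p$}, C. R. Acad. Sci. Paris \textbf{288}
(1979), 477--479.

\bibitem{win80}
J.-P. Wintenberger, \emph{Extensions ab\'eliennes et groupes d'automorphismes
de corps locaux}, C. R. Acad. Sci. Paris \textbf{290} (1980), 201--203.

\bibitem{win83}
J.-P. Wintenberger, \emph{Le corps des normes de certaines extensions infinies
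de corps locaux; applications}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16}
(1983), 59--89.

\bibitem{win04}
J.-P. Wintenberger, \emph{Automorphismes des corps locaux de caract\'eristique
$p$}, J. Th\'eor. Nombres Bordeaux \textbf{16} (2004), 429--456.

\bibitem{witt}
E. Witt, \emph{Konstruktion von galoisschen K\"orpern der Charakteristik $p$
zu vorgegebener Gruppe der Ordnung $p^f$}, J. Reine Angew. Math. \textbf{174}
(1936), 237--245.

\end{thebibliography}

\end{document}
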